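\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introclass}{Theorem \ref{class}}
\newtheorem*{introhig}{Theorem \ref{higman}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\pk}{\partial_\kappa}
\newcommand{\Nk}{\mathcal N_\kappa}

\title{Fixed Points on Sublinearly Morse Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ act geometrically on a proper geodesic space $X$. Liu proved that an infinite order element of $G$ is Morse if and only if it fixes a point of the Morse boundary. We show that this characterization holds for the $\kappa$-Morse boundary $\pk X$, for all $G$ and $X$, exactly when $\liminf\kappa(t)/\sqrt t=0$. For every other $\kappa$ it fails in a finitely presented group. More generally, for each $\kappa$ we determine which finitely generated groups can fix a point of a $\kappa$-Morse boundary. The answer is a condition on growth, and it implies that all point stabilizers are amenable. Along the way we prove that every finitely generated recursively presented group is a Morse subgroup of a finitely presented group.
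\end{abstract}

\maketitle

\section{Introduction}

An infinite order element of a hyperbolic group fixes exactly two boundary points, and the stabilizer of a boundary point is virtually cyclic. To recover such statements for other groups, one keeps only the directions which behave hyperbolically. This leads to the contracting boundary of Charney and Sultan \cite{CS} and to the Morse boundary $\partial_MX$ of Cordes \cite{Cordes}. Their dynamics were studied by Murray \cite{Murray}, Cashen and Mackay \cite{CM}, and Liu \cite{Liu}. In particular, Liu \cite[Theorem 4.6]{Liu} showed that, for a geometric action, an infinite order element with a fixed point in $\partial_MX$ is Morse and has exactly two fixed points.

The Morse boundary is often too small to contain the directions taken by a random walk. Qing, Rafi and Tiozzo \cite{QR,QRT} enlarged it to a boundary $\pk X$ for each sublinear function $\kappa$. As a set, $\partial_1X=\partial_MX$. When $\kappa$ is a suitable power of the logarithm, $\pk X$ is a model for Poisson boundaries of relatively hyperbolic groups and mapping class groups \cite{QRT}. Minimality and weak north-south dynamics have been carried over to $\pk X$ by Qing and Zalloum \cite{QZ} for CAT(0) groups, and by Garcia, Qing and Vest \cite{GQV} in general. We know of no earlier extension of Liu's fixed point theorem to this setting. Here we find the exact range of $\kappa$ in which it holds.

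\begin{intromain}
Let $\kappa$ be a sublinear function.

\emph{(a)} Suppose that $\liminf_{t\to\infty}\kappa(t)/\sqrt t=0$. Let $G$ act geometrically on a proper geodesic space $X$ with basepoint $o$, and let $g\in G$ have infinite order. The following are equivalent:
\begin{enumerate}
\item $g$ fixes a point of $\pk X$.
\item $g$ is Morse.
\item $g$ fixes exactly two points of $\pk X$.
\end{enumerate}
The equivalence holds for every $\kappa$ if $d(o,g^no)\ge n^\epsilon$ for some $\epsilon>0$ and infinitely many $n$.

\emph{(b)} Suppose that $\liminf_{t\to\infty}\kappa(t)/\sqrt t>0$. Then some finitely presented group $G$ has an infinite order element which fixes a point of $\pk G$ and is not Morse.
\end{intromain}

Liu's characterization is the case $\kappa=1$ of (a). The threshold $\sqrt t$ comes from a general relation between $\kappa$ and the growth of stabilizers. Let $\beta_H(r)$ be the number of elements of word length at most $r$ in a finitely generated group $H$. We say that $H$ has \emph{$\kappa$-slow growth} if, for some $c>0$,
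\begin{equation}\label{slow}
\log\beta_H\big(e^{cI_\kappa(t)}\big)=O(\kappa(t)),\qquad\text{where } I_\kappa(t)=\int_0^t\frac{ds}{\kappa(s)}.
\end{equation}

\begin{introclass}
Let $\kappa$ be a sublinear function and $H$ a finitely generated group. The following are equivalent:
\begin{enumerate}
\item $H$ is a subgroup of a finitely generated group $G$ and fixes a point of $\pk G$.
\item $H$ is finite-by-cyclic or has $\kappa$-slow growth.
\end{enumerate}
If these hold and $H$ is virtually nilpotent, then $G$ can be chosen finitely presented.
\end{introclass}

For $\kappa(t)=\sqrt{1+t}$ these groups are exactly the virtually nilpotent ones. Letting $\kappa$ vary, we get exactly the groups of growth at most $\exp(n^{o(1)})$. So every stabilizer in every sublinearly Morse boundary of a group is amenable (Corollary \ref{allk}). It also follows that these stabilizers are all locally virtually nilpotent if and only if growth at most $\exp(n^{o(1)})$ forces polynomial growth. This is a weak form of Grigorchuk's gap conjecture (see \cite{Gri}), which we do not settle.

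To make our examples finitely presented we refine Higman's embedding theorem \cite{Higman}. Olshanskii \cite{O1} showed that the embedding can be made undistorted, and Wagner \cite{Wagner} showed that it can also be made malnormal. Starting from Olshanskii's theorem, we prove the following.

\begin{introhig}
Every finitely generated recursively presented group is an undistorted Morse subgroup of a finitely presented group.
\end{introhig}

The restrictions on stabilizers rest on Key Lemma \ref{key}. It says that an element fixing the class of a ray $\gamma$ eventually shifts $\gamma$ along itself, up to an error $O(\kappa)$. If some shift is much larger than the error, we find a Morse element. If not, then each time we advance by $O(\kappa(t))$ along $\gamma$, we can double the radius of the ball of $H$ which moves $\gamma(t)$ by $O(\kappa(t))$. For $H=\bbZ$ this gives $e^{ct/\kappa(t)}$ such elements, while there is room for only $e^{C\kappa(t)}$.

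The paper is organized as follows. Section 2 contains the definitions, and Section 3 gives two basic properties of $\kappa$-Morse rays. In Section 4 we prove the key lemma and a dichotomy for stabilizers. In Section 5 we embed graphs with a free group action into finitely generated groups. This construction is used in Section 6 to prove Theorem \ref{higman}, and in Section 7 to build the examples and finish the proofs.

\section{Preliminaries}

Throughout, $X$ is a proper geodesic space with basepoint $o$, and $\|x\|=d(o,x)$. The letters $C,C'$ denote constants which may change from line to line. If $G$ acts geometrically on $X$, then cocompactness and the \v Svarc--Milnor lemma give $C_0$ such that
\begin{equation}\label{count}
\#\{g\in G\mid d(x,gx)\le r\}\le e^{C_0(r+1)}\qquad\text{for all }x\in X,\ r\ge0.
\end{equation}

\subsection{Sublinear functions}
A \emph{sublinear function} is a non-decreasing concave function $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. It is subadditive, and $\kappa(\lambda t)\le\lambda\kappa(t)$ for $\lambda\ge1$. Since $C\kappa(r)-r/2$ is bounded above, for each $C$ there is $C'$ such that
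\begin{equation}\label{absorb}
r\le C\kappa(t+r)\quad\Longrightarrow\quad r\le C'\kappa(t).
\end{equation}
We write $\kappa(x)$ for $\kappa(\|x\|)$.

Condition \eqref{slow} does not depend on the generating set, since $c$ may be decreased. We have $I_\kappa(t)\ge t/\kappa(t)$, and $\beta_H(r)\ge r$ if $H$ is infinite. Hence
\begin{equation}\label{root}
\text{if an infinite group has $\kappa$-slow growth, then }\liminf_{t\to\infty}\kappa(t)/\sqrt t>0.
\end{equation}

\subsection{Sublinearly Morse rays and boundaries}
Quasi-geodesics are assumed continuous. For $Z\subset X$ put $\Nk(Z,M)=\{x\mid d(x,Z)\le M\kappa(x)\}$.

\begin{defn}[$\kappa$-Morse sets]
A closed set $Z$ is \emph{$\kappa$-Morse} with gauge $m$ if every $(q,Q)$-quasi-geodesic with endpoints on $Z$ lies in $\Nk(Z,m(q,Q))$. It is \emph{Morse} if this holds for $\kappa=1$. A subgroup is \emph{Morse} if it is a Morse subset of a Cayley graph.
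\end{defn}

In a Cayley graph it is enough to test quasi-geodesic edge paths. For quasi-geodesic rays the definition is equivalent to that of \cite{QRT}, by \cite[Proposition 3.10]{QRT}.

\begin{defn}[The $\kappa$-Morse boundary]
The set $\pk X$ consists of the $\kappa$-Morse quasi-geodesic rays, where $\gamma$ and $\gamma'$ are identified if $d(\gamma'(t),\gamma)=o(t)$.
\end{defn}

We use two facts from \cite{QRT}. Every class contains a $\kappa$-Morse geodesic ray from $o$, and quasi-isometries induce bijections of $\kappa$-Morse boundaries. We will not need the topology.

An isometry $g$ is \emph{Morse} if $k\mapsto g^ko$ is a quasi-isometric embedding of $\bbZ$ with Morse image. The orbit is then at finite Hausdorff distance from a Morse geodesic line (see the proof of \cite[Lemma 4.5]{Liu}). Its ends give two distinct fixed points $g^\pm\in\pk X$, the \emph{poles} of $g$.

\subsection{Length functions}
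A \emph{length function} on a group is a symmetric, subadditive, non-negative function $|\cdot|$ with $|1|=0$. We put $d(x,y)=|x^{-1}y|$. It is \emph{admissible} if it is bi-Lipschitz to the word length of a finite generating set. The next lemma is standard.

\begin{lem}\label{amalgam}
\emph{(1)} Suppose that length functions on $A$ and $B$ agree on a common subgroup $E$. For $g\in A*_EB$ let $|g|$ be the infimum of $\sum|g_i|$ over all factorizations of $g$ into elements $g_i\in A\cup B$. This length function extends the given ones.

\emph{(2)} The same holds for an HNN extension of $A$ along a length preserving isomorphism, if the stable letter and its inverse are allowed as factors of length $1$.

In both cases admissible length functions give an admissible one.
\end{lem}

\begin{proof}
(1) Take a factorization of an element of $A\cup B$ with at least two factors. By the normal form theorem two adjacent factors lie in the same group, where elements of $E$ count as lying in both. Merging them does not increase the sum. (2) Use Britton's lemma in the same way to remove the stable letters. The last assertion follows by comparing each factor with its word length.
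\end{proof}

\section{Basic properties of sublinearly Morse rays}

In this section $\gamma$ is a $\kappa$-Morse geodesic ray from $o$ with gauge $m$, and $m_0=\max\{1,m(7,0)\}$. By the triangle inequality,
\begin{equation}\label{radial}
d(w,\gamma(\|w\|))\le2d(w,\gamma)\qquad\text{for all }w\in X.
\end{equation}
The first lemma uses the nearest point surgery of \cite{QR}.

\begin{lem}\label{surgery}
Let $w$ lie on a geodesic $[x,y]$, with $d(w,x)\ge2d(x,\gamma)$ and $d(w,y)>2d(y,\gamma)$. Then $d(w,\gamma(\|w\|))\le2m_0\kappa(w)$.
\end{lem}

\begin{proof}
Let $\eta$ be a $(q,0)$-quasi-geodesic parametrized by length, and let $z$ be a point of $\eta$ nearest to a point $p$. For $u\in[p,z]$ and $v\in\eta$ we have $d(u,z)\le d(u,v)$ and $d(z,v)\le2d(u,v)$. So $[p,z]$ followed by either half of $\eta$ is a $(2q+1,0)$-quasi-geodesic.

Let $p,p'\in\gamma$ be nearest to $x,y$, and let $x'\in[x,y]$ be nearest to $p$. Then $d(x,x')\le2d(x,\gamma)$, so the $(3,0)$-quasi-geodesic $\eta=[p,x']\cup[x',y]$ contains $w$. The points of $\eta$ before $w$ are within $d(x,w)$ of $x$, hence at distance at least $d(w,y)$ from $y$. A point $y'\in\eta$ nearest to $p'$ is within $2d(y,\gamma)$ of $y$, so it comes after $w$. Following $\eta$ up to $y'$ and then $[y',p']$, we get a $(7,0)$-quasi-geodesic through $w$ with endpoints on $\gamma$. Now apply \eqref{radial}.
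\end{proof}

Fix a non-principal ultrafilter $\omega$. Given $\lambda_i\to\infty$, let $X_\omega$ be the asymptotic cone $\lim_\omega(X,d/\lambda_i,o)$, and let $\gamma_\omega(s)=(\gamma(\lambda_is))$. For Morse rays the next lemma is due to Dru\c tu, Mozes and Sapir \cite{DMS}.

\begin{lem}\label{cut}
If $0\le a<s<b$, then every path in $X_\omega$ from $\gamma_\omega(a)$ to $\gamma_\omega(b)$ contains $\gamma_\omega(s)$.
\end{lem}

\begin{proof}
Suppose that some path stays $4\epsilon$ away from $\gamma_\omega(s)$. Choose a finite chain of points along it with steps shorter than $\epsilon$. For $\omega$-almost every $i$, this gives a piecewise geodesic $p_i$ from $\gamma(\lambda_ia)$ to $\gamma(\lambda_ib)$ which stays $2\epsilon\lambda_i$ away from $\gamma(\lambda_is)$. Its length is at most $R\lambda_i$, with $R$ independent of $i$.

Let $q=\max\{1,R/\epsilon\}$. Define the cost of a path to be the integral along it of the function equal to $1$ on $p_i$ and to $q$ elsewhere. This function is lower semicontinuous, so by the Arzel\`a--Ascoli theorem there is a path $p_i'$ of least cost with the same endpoints as $p_i$. By minimality, $p_i'$ is a $(q,0)$-quasi-geodesic. Its length outside $p_i$ is at most $R\lambda_i/q\le\epsilon\lambda_i$, so it stays $\epsilon\lambda_i$ away from $\gamma(\lambda_is)$. But $p_i'$ has a point of norm $\lambda_is$, and by \eqref{radial} that point is within $2m(q,0)\kappa(\lambda_is)=o(\lambda_i)$ of $\gamma(\lambda_is)$. This is a contradiction.
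\end{proof}

\section{Stabilizers of boundary points}

In this section $G$ acts geometrically on $X$, and $|g|=\|go\|$. We prove the following analogue of the distinction between loxodromic and parabolic fixed points in a hyperbolic space.

\begin{thm}\label{dichotomy}
Let $H$ be the stabilizer in $G$ of a point $\xi\in\pk X$. Exactly one of the following holds.
\begin{enumerate}
\item $H$ is finite-by-$\bbZ$, and each infinite order element of $H$ is Morse and has $\xi$ as a pole.
\item Every finitely generated subgroup of $H$ has $\kappa$-slow growth, and $|h^n|\le n^{o(1)}$ as $n\to\infty$ for every $h\in H$.
\end{enumerate}
\end{thm}

\subsection{Key Lemma}
Let $\gamma$ be a $\kappa$-Morse geodesic ray from $o$ representing $\xi$. For $h\in H$ put
\[
\delta_t(h)=d(\gamma(t),h\gamma(t)),\qquad
\theta(h)=\min_{t\ge0}\big(t+2\delta_t(h)\big),\qquad
\tau(h)=\lim_{s\to\infty}\big(\|h\gamma(s)\|-s\big).
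\]
Each $\delta_t$ is a length function. The limit exists because $\|h\gamma(s)\|-s$ is non-increasing and lies in $[-|h|,|h|]$. Since $\delta_0(h)=|h|\le2t+\delta_t(h)$, we have
\begin{equation}\label{sizes}
|\tau(h)|\le|h|,\qquad |h|/2\le\theta(h)\le2|h|.
\end{equation}

\begin{lem}[Key Lemma]\label{key}
Let $C_1=12m_0$, $h\in H$ and $s\ge\theta(h)$. Then
\[
\delta_s(h)\le|\tau(h)|+C_1\kappa(s).
\]
If also $s+\tau(h)\ge0$, then $d\big(h\gamma(s),\gamma(s+\tau(h))\big)\le C_1\kappa(s)$.
\end{lem}

\begin{proof}
Choose $t$ with $s\ge t+2\delta_t(h)$, and let $u=\|h\gamma(s)\|$. Then $u\le s+\delta_t(h)\le2s$. Since $h$ fixes $\xi$, we have $d(h\gamma(R),\gamma)=o(R)$. So for large $R$, Lemma \ref{surgery} applies to the point $h\gamma(s)$ of $h\gamma[t,R]$. It also applies to the point $w$ of norm $u$ on $[o,h\gamma(R)]$. Both points are therefore within $4m_0\kappa(s)$ of $\gamma(u)$. Hence $\|h\gamma(R)\|-u=d(w,h\gamma(R))$ differs from $R-s$ by at most $8m_0\kappa(s)$. Letting $R\to\infty$, we get
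\[
|u-s-\tau(h)|\le8m_0\kappa(s).
\]
Together with $d(h\gamma(s),\gamma(u))\le4m_0\kappa(s)$, this gives both statements.
\end{proof}

\begin{cor}\label{quasi}
For $g,h\in H$ we have $|\tau(gh)-\tau(g)-\tau(h)|\le10C_1\kappa(|g|+|h|)$.
\end{cor}

\begin{proof}
Let $r=|g|+|h|$ and $s=3r$. By \eqref{sizes}, the key lemma applies to $h$ and $gh$ at $s$, and to $g$ at $s+\tau(h)\le4r$. So $gh\gamma(s)$ is within $3C_1\kappa(r)$ of $\gamma(s+\tau(gh))$, and within $7C_1\kappa(r)$ of $\gamma(s+\tau(h)+\tau(g))$.
\end{proof}

\subsection{Small shifts}

\begin{prop}\label{small}
If $|\tau(h)|/\kappa(|h|)$ is bounded on $H$, then Theorem \ref{dichotomy}(2) holds.
\end{prop}

\begin{proof}
By \eqref{sizes} and the key lemma, there is $A\ge1$ such that $\delta_s(h)\le A\kappa(s)$ whenever $s\ge\theta(h)$. Therefore
\[
\theta(g),\theta(h)\le s\quad\Longrightarrow\quad\theta(gh)\le s+2\delta_s(gh)\le s+4A\kappa(s).
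\]
Let $S\subset H$ be a finite symmetric set containing $1$. Choose $t_0>\max_S\theta$ and put $t_{j+1}=t_j+4A\kappa(t_j)$. By induction, $\theta\le t_j$ on $S^{2^j}$. So the elements of $S^{2^j}$ move $\gamma(t_j)$ by at most $A\kappa(t_j)$, and \eqref{count} gives
\[
\log\#S^{2^j}\le C\kappa(t_j).
\]
For $t_j\le t\le t_{j+1}$ we have $I_\kappa(t)\le I_\kappa(t_0)+4A(j+1)$. With $c=1/(8A)$ it follows that $e^{cI_\kappa(t)}\le2^j$ when $j$ is large. This proves \eqref{slow} for $\langle S\rangle$.

Finally, $|h^n|\le2t_j$ for $h\in S$ and $0\le n\le2^j$. Since $t_{j+1}/t_j\to1$, this gives $|h^n|\le n^{o(1)}$.
\end{proof}

\subsection{Large shifts}

\begin{prop}\label{large}
If $|\tau(h)|/\kappa(|h|)$ is unbounded on $H$, then $H$ contains a Morse element $h$ with $h^+=\xi$.
\end{prop}

\begin{proof}
\emph{Step 1: doubling.} Corollary \ref{quasi}, applied to $h$ and $h^{-1}$, shows that $\tau(h)/\kappa(|h|)$ is unbounded above. So by \eqref{sizes} we can fix $h$ with
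\[
80C_1\kappa\big(\theta(h)+10\tau(h)\big)\le\tau(h).
\]
Put $h_n=h^{2^n}$, $\tau_n=\tau(h_n)$ and $\theta_n=\theta(h_n)$. By Corollary \ref{quasi} and the key lemma,
\begin{equation}\label{double}
|\tau_{n+1}-2\tau_n|\le40C_1\kappa(\theta_n),\qquad
\theta_{n+1}\le\theta_n+4\delta_{\theta_n}(h_n)\le\theta_n+4|\tau_n|+4C_1\kappa(\theta_n).
\end{equation}
We claim that $\tau_n\ge\tau_0$ and $\theta_n\le\theta_0+10\tau_n$ for all $n$. Assume this for $n$. The function $u\mapsto\kappa(\theta_0+10u)/u$ is non-increasing, so $80C_1\kappa(\theta_n)\le\tau_n$. Then \eqref{double} gives $\tau_{n+1}\ge\frac32\tau_n$ and $\theta_{n+1}\le\theta_0+15\tau_n\le\theta_0+10\tau_{n+1}$, as claimed.

Thus $\tau_n\to\infty$ and $\kappa(\theta_n)=o(\tau_n)$, so $\tau_{n+1}/\tau_n\to2$. Also $|h_n|\le C\tau_n$. Using binary expansions, we get
\begin{equation}\label{binary}
|h^r|\le C\tau_n\qquad\text{for }0\le r\le2^n.
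\end{equation}

\emph{Step 2: the orbit in an asymptotic cone.} Take any sequence $n_i\to\infty$, and form $X_\omega$ with $\lambda_i=\tau_{n_i}$. For $j\ge0$ the sequence $(h_{n_i-j})$ defines an isometry $f_j$ of $X_\omega$, and $f_j=f_{j+1}^2$. By the key lemma,
\[
f_j\gamma_\omega(s)=\gamma_\omega(s+2^{-j})
\]
for $s>10\cdot2^{-j}$. Writing $f_j$ as a power of $f_l$ with $l$ large, we get the same formula for all $s>0$, and then for $s=0$ by continuity. So $L(s)=f_0^{-k}\gamma_\omega(s+k)$, for any integer $k\ge-s$, defines a geodesic line extending $\gamma_\omega$, and $f_j$ translates $L$ by $2^{-j}$. By Lemma \ref{cut} and translation, every path joining two points of $L$ contains the segment of $L$ between them.

Suppose that $k_i\in\bbZ$ and $\lim_\omega k_i/2^{n_i}=s\in\bbR$. Divide $k_i$ by $2^{n_i-j}$ with remainder. The quotient is $\omega$-almost constant, so \eqref{binary} shows that $(h^{k_i}o)$ is within $C2^{-j}$ of $L(s)$. Since $j$ is arbitrary, $(h^{k_i}o)=L(s)$.

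This holds for every choice of $n_i$ and $k_i$. Applying it to a sequence of supposed counterexamples, we obtain two consequences. First, $|h^k|\ge\tau_n/2$ whenever $2^n\le|k|<2^{n+1}$ and $n$ is large. Second,
\begin{equation}\label{track}
d(h^ko,\gamma)=o(|h^k|)\qquad\text{as }k\to+\infty.
\end{equation}
By the first, $(h^{k_i}o)$ defines a point of $X_\omega$ only if $\lim_\omega k_i/2^{n_i}$ is finite. So the ultralimit of the orbit $Z=\langle h\rangle o$ is exactly $L$.

\emph{Step 3: $h$ is Morse.} We argue as in \cite{DMS}. Suppose that $(q,Q)$-quasi-geodesics $p_i$ with endpoints on $Z$ attain their maximal distance $D_i\to\infty$ from $Z$ at points $x_i$. After translating by powers of $h$, we have $\|x_i\|=D_i$. Choose $n_i$ with $\tau_{n_i}\le D_i<\tau_{n_i+1}$. The ultralimit of the $p_i$ is a bi-Lipschitz embedding $p$ of a closed, possibly unbounded, interval. It stays in a bounded neighborhood of $L$, it sends finite endpoints to $L$, and it contains the point $(x_i)\notin L$.

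Let $J$ be a component of $p^{-1}(X_\omega\setminus L)$. If points of $p(J)$ had two distinct nearest points on $L$, these would be joined by a path meeting $L$ only at its ends. This is impossible by Step 2. So all of $p(J)$ has one and the same nearest point $z\in L$. Then $J$ is bounded and $p$ sends both of its endpoints to $z$, which contradicts injectivity. Hence $Z$ is Morse.

In particular, the geodesics $[o,h^ko]$ stay within some distance $D$ of $Z$. Only finitely many $l$ satisfy $|h^l|\le2D+1$. Walking along $[o,h^ko]$ in unit steps therefore gives $|k|\le C|h^k|+C$. So $h$ is Morse, and $h^+=\xi$ by \eqref{track}.
\end{proof}

\subsection{Proof of Theorem \ref{dichotomy}}

\begin{proof}
The two alternatives exclude each other, since Morse elements are undistorted. By Propositions \ref{small} and \ref{large}, it remains to prove (1) when $\xi=h^+$ for a Morse element $h\in H$.

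In this case $\xi$ is represented by a Morse geodesic ray. We take this ray as $\gamma$, and apply the key lemma and Corollary \ref{quasi} with $\kappa=1$. Then $\tau$ is a quasimorphism on $H$. Any finite set of elements with $|\tau|\le R$ moves $\gamma(s)$ by at most $R+C_1$ when $s$ is large. By \eqref{count}, only finitely many elements satisfy $|\tau|\le R$. The same is true of the homogenization $\bar\tau$, which is at bounded distance from $\tau$.

Hence $\bar\tau(h)\ne0$, and every coset $g\langle h\rangle$ meets a fixed finite set. So $\langle h\rangle$ has finite index in $H$. A homogeneous quasimorphism on an amenable group is a homomorphism, so $\bar\tau$ is a homomorphism with finite kernel and infinite cyclic image. Every infinite order element of $H$ has a non-trivial power in $\langle h\rangle$, so it is Morse and has the same poles as $h$.
\end{proof}

\section{Embedding colored graphs in groups}

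Olshanskii \cite{O2} realized length functions inside finitely generated groups by replacing generators with long words. We apply this idea to the edges of a graph, and we keep track of a projection back to the graph. Graphical small cancellation gives embeddings of a similar kind \cite{ACGH}. Our construction uses only amalgamated products.

Let $H$ act freely on a connected oriented graph $Y$, which need not be locally finite. Suppose that the edges have $H$-invariant positive integer lengths $\ell$, and an $H$-invariant coloring by finitely many colors. For a set $T$ of colors, a \emph{$T$-component} is a component of the graph formed by all vertices of $Y$ and the edges with color in $T$. It is \emph{monochromatic} if $T$ is a single color. We assume:
\begin{itemize}
\item[(Y1)] Every monochromatic component is a tree, isometrically embedded in $Y$.
\item[(Y2)] The orbits of edges are listed as $s_1,s_2,\dots$, with $\log i\le C\ell(s_i)$.
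\end{itemize}
A family of loops \emph{fills} $Y$ if attaching discs along all their $H$-translates makes $Y$ simply connected. Fix a vertex $v_0$.

\begin{prop}\label{embed}
There is a group $G\ge H$ with an admissible length function, generated by free subgroups $K_\alpha$ of rank three, one for each color $\alpha$. The vertex set $V(Y)$ embeds $H$-equivariantly in $G$, with $v_0=1$. To each $x\in G$ is assigned a non-empty set $\Pi(x)\subset V(Y)$, contained in a monochromatic component, and the following hold.
\begin{enumerate}
\item The embedding of $V(Y)$ is isometric, and $\Pi(y)=\{y\}$ for $y\in V(Y)$.
\item If $\Pi(x)\cap\Pi(x')=\emptyset$, then there are $y\in\Pi(x)$ and $y'\in\Pi(x')$ with
\[d(x,x')=d(x,y)+d(y,y')+d(y',x').\]
\item Let $E_T=\langle K_\alpha\mid\alpha\in T\rangle$. On each left coset of $E_T$, either $\Pi$ is constant or all the sets $\Pi(x)$ lie in one $T$-component.
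\item To each orbit $s$ of color $\alpha$ corresponds an element $u_s\in K_\alpha$. For any family of loops filling $Y$, the group $G$ is the quotient of the free product of the $K_\alpha$ by the words in the $u_s$ read along these loops. The word $u_{s_i}$ can be computed from $i$, $\ell(s_i)$ and the color of $s_i$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a tree of copies of $Y$.} Let $V\ni v_0$ be a set of representatives for the orbits of vertices, and put $P=H*F(V\setminus\{v_0\})$. Identify the vertex $hv$ with the element $hv\in P$, where $v_0=1$. If an edge goes from $y$ to $y'$, then $y^{-1}y'\in P$ depends only on its orbit $s$, and we denote this element by $s$ too. These elements generate $P$, since $Y$ is connected. Let $\mathcal Y$ be the Cayley graph of $P$ for this indexed family, with the induced lengths and colors.

The translates $pY$, for $pH\in P/H$, partition the edges of $\mathcal Y$. A vertex $p$ lies in the translates indexed by $pv^{-1}H$, for $v\in V$. So the incidence graph between vertices and translates is a tree. Indeed, it is the Bass--Serre tree of the splitting of $P$ with two vertex groups $H$ and $1$, joined by one edge for each $v\in V$. Thus $\mathcal Y$ is a tree of copies of $Y$ glued at vertices. Collapsing everything attached at a vertex of $Y$ to that vertex defines a retraction $\pi:\mathcal Y\to Y$. If $\pi(p)\ne\pi(p')$, then every path from $p$ to $p'$ passes through $\pi(p)$ and then through $\pi(p')$.

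A reduced path of color $\alpha$ in $\mathcal Y$ crosses successive copies of $Y$ along geodesics, by (Y1). So it is a geodesic of $\mathcal Y$. Hence the orbits of color $\alpha$ freely generate a subgroup $F_\alpha\le P$. The length in $\mathcal Y$ of an element of $F_\alpha$ is the sum of $\ell$ over the letters of its reduced word.

\emph{Step 2: the group and its metric.} Let $K_\alpha$ be free on three \emph{letters} $a,b,c$, with different letters for different colors. Let $w_i$ be the binary expansion of $i$, written as a positive word in $a,b$. If $s_i$ has color $\alpha$, put
\[
u_{s_i}=w_i\,c^{\ell(s_i)}\,w_i^{-1}\in K_\alpha.
\]
No letter $c$ cancels in a reduced word in the $u_s$. So $s\mapsto u_s$ embeds $F_\alpha$ in $K_\alpha$. Give $K_\alpha$ the weighted word length in which $a,b,c$ have length $1$ and $u_s$ has length $\ell(s)$. This is bounded below by the number of letters $c^{\pm1}$ in the reduced word. Hence on $F_\alpha$ it agrees with the length coming from $\mathcal Y$.

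Let $G$ be obtained from $P$ by amalgamating each $K_\alpha$ along $F_\alpha$. Let $d$ be the metric of its Cayley graph $\mathcal G$ with respect to the letters, of length $1$, and the orbits $s$, of length $\ell(s)$. By (Y2), the word $u_s$ has at most $C\ell(s)$ letters, so this length function is admissible. By Lemma \ref{amalgam}, $P$ is isometrically embedded in $G$, and therefore so is $V(Y)$.

The $P$-translates of a filling family make $\mathcal Y$ simply connected, so the family gives a presentation of $P$. Eliminating the generators $s$ by the relations $s=u_s$ proves (4).

\emph{Step 3: the projection.} Let $x\in G\setminus P$. In the Bass--Serre tree of $G$, the geodesic from $P$ to $xP$ starts with an edge $pF_\alpha$, where $p\in P$. We say that $x$ lies in the \emph{branch} of this edge, and we put $\Pi(x)=\pi(pF_\alpha)$. This set lies in the $\alpha$-component of $\pi(p)$. For $x\in P$ put $\Pi(x)=\{\pi(x)\}$. This completes (1). Note that a path in $\mathcal G$ can enter or leave the branch of $pF_\alpha$ only through a point of $pF_\alpha$, along an edge labeled by a letter of $K_\alpha$.

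If $\Pi(x)\cap\Pi(x')=\emptyset$, then $x$ and $x'$ are not in a common branch, so a geodesic of $\mathcal G$ between them meets $P$. Its first and last points $p,p'$ in $P$ satisfy $\pi(p)\in\Pi(x)$ and $\pi(p')\in\Pi(x')$. Replace the part between $p$ and $p'$ by a geodesic of $\mathcal Y$. This passes through $\pi(p)$ and $\pi(p')$, which proves (2).

A coset of $E_T$ is connected by edges labeled by letters with colors in $T$. If it misses $P$, it lies in one branch, and $\Pi$ is constant on it. Otherwise, follow such edges from a point $p$ of the coset which lies in $P$. Consecutive visits to $P$ differ by an element of some $F_\alpha$ with $\alpha\in T$, and only branches of these colors are entered. So $\Pi$ stays in the $T$-component of $\pi(p)$. This proves (3).
\end{proof}

\section{Morse subgroups of finitely presented groups}

\begin{thm}\label{higman}
Every finitely generated recursively presented group is an undistorted Morse subgroup of a finitely presented group.
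\end{thm}

In particular, a Morse subgroup of a finitely presented group need not be finitely presented. We use the following theorem of Olshanskii \cite{O1}: \emph{every finitely generated recursively presented group is an undistorted subgroup of a finitely presented group.} We first make it isometric by means of Higman's rope trick \cite{Higman}.

\begin{lem}\label{rope}
Let $A$ be a finitely generated recursively presented group. Every admissible length function on $A$ extends to an admissible length function on some finitely presented group containing $A$.
\end{lem}

\begin{proof}
Write $A=F/R$ with $F$ free of finite rank, and let $D=F*_RF'$ be the double of $F$ along $R$. Let $\phi:D\to A$ be the quotient map on $F$ and trivial on $F'$. The group $D$ is finitely generated and recursively presented, so it is undistorted in a finitely presented group $B$. Multiply the word length of $B$ by a constant so that $|x|\ge|\phi(x)|$ for $x\in D$. Give $B\times A$ the length $\max\{|b|,|a|\}$. Then $(x,1)\mapsto(x,\phi(x))$ is length preserving on $D\times1$. By Lemma \ref{amalgam}, the length function extends to an admissible one on
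\[
\big\langle B\times A,\ t\ \big|\ t^{-1}(x,1)t=(x,\phi(x)),\ x\in D\big\rangle.
\]
To present this group we need only finitely many relations of $B$, the commutators of generators of $B$ and $A$, and the displayed relations for generators of $D$. Indeed, for $r\in R$, conjugating the equality $r=r'$ of $B$ by $t$ shows that $r$ is trivial as a word in the generators of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higman}]
We may assume that the group is $A=\langle S\mid r_1,r_2,\dots\rangle$, where $S$ is finite and $(r_i)$ is a computable sequence of non-empty cyclically reduced words. The plan is to distribute the relations among finitely many subgroups, each of which has small projection to $A$, and to enlarge only those subgroups.

\emph{Step 1: a colored graph.} Let $\Gamma$ be the Cayley graph of $A$, with each edge divided into two edges of length $1$. The quotient $\bar\Gamma=A\backslash\Gamma$ is a finite graph without loop edges. Put $n_i=2|r_i|$ and $N_i=n_1^2+\dots+n_i^2$. For each $a\in A$ and each $i$ take a \emph{circle} with $n_i$ edges, and let $\rho$ be its immersion in $\Gamma$ which reads $r_i$ from $a$. Join each vertex $y$ of the circle to $\rho(y)$ by a \emph{spoke}. These circle edges and spokes have length $N_i$. The group $A$ acts freely on the resulting graph $Y$. Collapsing the spokes extends $\rho$ to a $1$-Lipschitz retraction $Y\to\Gamma$.

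Color an edge of $\Gamma$ by its image $e$ in $\bar\Gamma$. Color a circle edge by a new symbol $e'$ if its image under $\rho$ has color $e$. Color a spoke by the vertex of $\bar\Gamma$ below its foot.

Distinct edges at a vertex of $\Gamma$ have distinct colors. So the non-trivial components of color $e$ or $e'$ are single edges. The other non-trivial monochromatic components are stars of spokes, and their leaves are pairwise non-adjacent. All edges at a circle vertex have the same length, so (Y1) holds. Listing the orbits in order of $i$ gives (Y2).

For an edge $e$ of $\bar\Gamma$ with endpoints $v,w$, put $T_e=\{e,e',v,w\}$. Let $T_0$ be the set of all colors $e'$, and let $\mathcal T$ consist of $T_0$ and the sets $T_e$. The map $\rho$ sends each $T_e$-component, and hence each monochromatic component, into a single edge of $\Gamma$. The non-trivial $T_0$-components are the circles.

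The circles, together with the squares formed by a circle edge, its image and two spokes, fill $Y$. Each of these loops has all its colors in one $T\in\mathcal T$. Let $G_0$ be the group given by Proposition \ref{embed}, with $v_0=1\in A$. By part (4), $G_0$ is recursively presented, and each defining relator is a word in the letters of a single subgroup $E_T$ with $T\in\mathcal T$.

\emph{Step 2: the finitely presented group.} Apply Lemma \ref{rope} to $G_0$, and take a copy $B_T$ of the resulting group for each $T\in\mathcal T$. Let $G$ be obtained from $G_0$ by amalgamating each $B_T$ along $E_T$. Every defining relator of $G_0$ follows from the relations of some $B_T$, once the letters of $E_T$ are identified with their copies. So $G$ is finitely presented. By Lemma \ref{amalgam}, the length function of $G_0$ extends to an admissible one on $G$. Thus $V(\Gamma)$ is isometrically embedded in $G$, and $A$ is undistorted.

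\emph{Step 3: projection estimates.} For $x\in G_0$ choose a vertex $\bar x\in\rho(\Pi(x))$, depending only on $\Pi(x)$. Recall that $\rho(\Pi(x))$ has diameter at most $1$. Write $d(x,\Gamma)$ for $d(x,V(\Gamma))$, and let $z\in V(\Gamma)$ realize it. Either $z\in\Pi(x)$ or Proposition \ref{embed}(2) applies to $x,z$. In both cases some $y\in\Pi(x)$ has $d(y,z)\le d(x,z)$. Hence
\begin{equation}\label{near}
d(x,\bar x)\le2d(x,\Gamma)+1.
\end{equation}
Next, we claim that $x,x'\in G_0$ satisfy
\begin{equation}\label{sqrt}
d(\bar x,\bar x')\le2+\sqrt{d(x,x')}
\end{equation}
if either $x^{-1}x'\in E_T$ for some $T\in\mathcal T$, or $d(x,x')<d(x,\Gamma)$.

This is clear if $\Pi(x)$ meets $\Pi(x')$. If $T=T_e$, it follows from Proposition \ref{embed}(3). In the remaining cases take $y\ne y'$ as in Proposition \ref{embed}(2). These vertices lie on a common circle. For $T=T_0$ this is part (3) of the proposition. For $d(x,x')<d(x,\Gamma)$ it holds because a geodesic of $Y$ from $y$ to $y'$ cannot reach $\Gamma$. If the circle corresponds to $r_i$, then $d(x,x')\ge N_i\ge n_i^2$ and $d(\bar x,\bar x')\le2+n_i$. This proves the claim.

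\emph{Step 4: $A$ is Morse.} Generate $G$ by the letters of $G_0$ and finite generating sets of the $B_T$. Measure edge paths by giving each edge the length of its label. Let $p$ be an edge path with endpoints in $A$, such that the subpath between any two of its vertices $x,x'$ has length at most $q\,d(x,x')+q$, where $q\ge1$. Choose $D$ such that $4+2\sqrt\lambda\le\lambda/(2q)$ for all $\lambda\ge D$.

Let $x_0,\dots,x_n$ be the successive vertices of $p$ in $G_0$. By the structure of the amalgam, each $x_i^{-1}x_{i+1}$ lies in some $E_T$ with $T\in\mathcal T$. Call $x_i$ \emph{near} if $d(x_i,\Gamma)<D$. Let $x_a,x_b$ be consecutive near vertices, and let $\Lambda$ be the length of $p$ between them.

Cut this subpath into blocks. The first block goes from $x_a$ to $x_{a+1}$. Each later block starts at some $x_i$ and ends at the first $x_j$ at which its length is at least $D$, or at $x_b$ if that comes earlier. In such a block \eqref{sqrt} applies to the pairs $x_i,x_{j-1}$ and $x_{j-1},x_j$. So every block of length $\lambda$ moves the projection by at most $4+2\sqrt\lambda$. All blocks except the first and last have length at least $D$. Hence $d(\bar x_a,\bar x_b)\le\Lambda/(2q)+D$. With \eqref{near} we get
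\[
\Lambda\le q\Big(\frac{\Lambda}{2q}+5D+2\Big)+q,
\]
so $\Lambda\le2q(5D+3)$. Thus $p$ lies in a neighborhood of $A$ whose radius depends only on $q$.
\end{proof}

\begin{cor}\label{transfer}
Every finitely generated recursively presented group $A$ is an undistorted subgroup of a finitely presented group $G$ such that, for every $\kappa$, the inclusion induces an $A$-equivariant injection $\pk A\to\pk G$.
\end{cor}

\begin{proof}
Take $G$ from Theorem \ref{higman}. A quasi-geodesic of $G$ with endpoints in $A$ stays uniformly close to $A$. Since $A$ is undistorted, it is uniformly close to a uniform quasi-geodesic of $A$ with the same endpoints. So $\kappa$-Morse rays of $A$ are $\kappa$-Morse in $G$. The equivalence relation on these rays is the same in both groups.
\end{proof}

\section{Fixed points on the sublinearly Morse boundary}

We can now state and prove the main results.

\begin{thm}\label{main}
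\emph{(a)} Let $G$ act geometrically on $X$, and let $g\in G$ have infinite order. Suppose that $\liminf\kappa(t)/\sqrt t=0$, or that $d(o,g^no)\ge n^\epsilon$ for some $\epsilon>0$ and infinitely many $n$. Then $g$ fixes a point of $\pk X$ if and only if it is Morse, and in that case its fixed points are exactly $g^+$ and $g^-$.

\emph{(b)} If $\liminf\kappa(t)/\sqrt t>0$, then some finitely presented group $G$ has an infinite order element which fixes a point of $\pk G$ and is not Morse.
\end{thm}

\begin{thm}\label{class}
A finitely generated group $H$ is a subgroup of some finitely generated group $G$ and fixes a point of $\pk G$ if and only if $H$ is finite-by-cyclic or has $\kappa$-slow growth. If this holds and $H$ is virtually nilpotent, then $G$ can be chosen finitely presented.
\end{thm}

\begin{cor}\label{allk}
Let $H$ be a finitely generated group.
\begin{enumerate}
\item Let $\kappa(t)=(1+t)^a$ with $\frac12\le a<1$. Then $H$ occurs in Theorem \ref{class} if and only if $\log\beta_H(n)=O\big((\log n)^{a/(1-a)}\big)$. For $a=\frac12$ this means that $H$ is virtually nilpotent.
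\item $H$ occurs for some $\kappa$ if and only if $\log\beta_H(n)\le n^{o(1)}$.
\end{enumerate}
In particular, for a geometric action and any $\kappa$, the stabilizer of each point of $\pk X$ is amenable.
\end{cor}

\subsection{Weighted horoballs}
Let $H$ be an infinite finitely generated group with word length $|\cdot|$. Let $\ell_0,\ell_1,\dots$ be positive even integers, and put $t_j=\ell_0+\dots+\ell_{j-1}$. Assume that, for all $j$,
\begin{equation}\label{lengths}
\ell_j\le\ell_{j+1}\le\tfrac32\ell_j,\qquad\log\beta_H(2^j)\le C\ell_j,\qquad\ell_j\le C\kappa(t_j).
\end{equation}

\begin{prop}\label{horoball}
There is a finitely generated group $G\ge H$ such that $H$ fixes a point of $\pk G$, and every $h\in H$ with $|h|\le2^j$ has word length at most $Ct_{j+1}$ in $G$. If $H$ has solvable word problem and $(\ell_j)$ is computable, then $G$ is recursively presented.
\end{prop}

\begin{proof}
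\emph{Step 1: the group.} We rescale the levels of the combinatorial horoball of Groves and Manning \cite{GM}. Let $Y_0$ have vertex set $H\times\{0,1,\dots\}$. From $(h,j)$ draw a vertical edge to $(h,j+1)$, and a horizontal edge to $(hf,j)$ for each $f$ with $0<|f|\le2^j$. All these edges have length $\ell_j$. To obtain $Y$, divide each edge at its midpoint, and color the first half red and the second half blue.

Each monochromatic component is a star centered at a vertex $(h,j)$ of $Y_0$, of radius at most $\ell_j/2$. Its leaves are midpoints, so (Y1) holds. At most $2(j+1)\beta_H(2^j)\le2\beta_H(2^j)^2$ orbits of edges come from levels up to $j$. Listing them by level gives (Y2).

Let $G$ be given by Proposition \ref{embed}, with $v_0=(1,0)$, and put $\|x\|=d(1,x)$. Under the computability assumptions we can list the orbits of edges and enumerate all loops of $Y$, so $G$ is recursively presented.

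\emph{Step 2: distances in $Y_0$.} For $y=(h,i)$ and $y'=(h',i')$, let $k=k(y,y')$ be the least integer $k\ge\max\{i,i'\}$ with $|h^{-1}h'|\le2^k$. We claim that
\begin{equation}\label{dist}
-15\ell_k\le d(y,y')-(2t_k-t_i-t_{i'})\le\ell_k.
\end{equation}
For the upper bound, go up to level $k$, cross at most one edge, and go down. This also gives the bound on word lengths in the statement.

For the lower bound, take a path from $y$ to $y'$ with highest level $m$. Its vertical edges have total length at least $2t_m-t_i-t_{i'}$, so we may assume that $n=k-m\ge1$. Then $|h^{-1}h'|>2^{k-1}$. Since $\ell_j/2^j$ is decreasing, the horizontal edges have total length at least $2^{n-1}\ell_m$. On the other hand,
\[
2(t_k-t_m)\le4(3/2)^n\ell_m\le(2^{n-1}+15)\ell_m.
\]
This proves \eqref{dist}.

\emph{Step 3: projection to a vertical ray.} Put $z_n=(1,n)$ and $Z=\{z_n\}$, so that $d(z_m,z_n)=|t_m-t_n|$. For $x\in G$, let $y(x)$ be the center of a monochromatic component containing $\Pi(x)$. Put $k(x)=k(y(x),z_0)$ and $\rho(x)=z_{k(x)}$. Then $\rho$ is the identity on $Z$. We claim that for $x,x'\in G$ and $r=d(\rho(x),\rho(x'))$,
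\begin{equation}\label{alt}
r\le C\kappa(\rho(x))\qquad\text{or}\qquad d(x,x')\ge d(x,\rho(x))+r/2.
\end{equation}

If $|k(x)-k(x')|\le2$, the first alternative holds by \eqref{lengths}. Otherwise let $K=\max\{k(x),k(x')\}$. We show that
\begin{equation}\label{through}
d(x,x')\ge d(x,\rho(x))+r+d(\rho(x'),x')-C\ell_K.
\end{equation}
By symmetry assume $K=k(x')$, and write $y=y(x)=(h,i)$ and $y'=y(x')=(h',i')$. The function $k(\cdot,z_0)$ changes by at most one along an edge of $Y_0$. So the stars at $y$ and $y'$ are disjoint, and Proposition \ref{embed}(2) gives
\[
d(x,x')\ge d(x,y)+d(y,y')+d(y',x')-2\ell_K.
\]
We have $|h|\le2^{K-3}$ and $|h'|\le 2^K$, and either $i'=K$ or $|h'|>2^{K-1}$. Hence $|k(y,y')-K|\le1$. Now \eqref{dist} gives
\begin{gather*}
d(y,y')\ge2t_K-t_i-t_{i'}-C\ell_K,\\
d(y,\rho(x))\le t_{k(x)}-t_i+\ell_K,\qquad d(y',\rho(x'))\le t_K-t_{i'}+\ell_K.
\end{gather*}
Since $r=t_K-t_{k(x)}$, these prove \eqref{through}. If its error term $C\ell_K$ is at most $r/2$, we have the second alternative in \eqref{alt}. If not, then $r\le C'\kappa(t_K)\le C'\kappa(\|\rho(x)\|+r)$, and \eqref{absorb} gives the first.

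Taking $x'=1$ in \eqref{alt} gives $\|\rho(x)\|\le2\|x\|+C$, so $\kappa(\rho(x))\le C\kappa(x)$. Next apply \eqref{alt} with $x'\in Z$ nearest to $x$, and then with any $x'$ such that $d(x,x')<d(x,Z)$. We obtain a constant $B\ge1$ such that
\begin{gather}
d(x,\rho(x))\le d(x,Z)+B\kappa(x),\label{proj}\\
d(x,x')<d(x,Z)\quad\Longrightarrow\quad d(\rho(x),\rho(x'))\le B\kappa(x).\label{contract}
\end{gather}

\emph{Step 4: quasi-geodesics stay close to $Z$.} This is the usual passage from contraction to the Morse property; compare the appendix of \cite{QRT}. We work in the Cayley graph of $G$ with respect to the letters, whose edges have $d$-length at most $1$. Let $p$ be an edge path such that its subpath between any vertices $x,x'$ has at most $q\,d(x,x')+q$ edges. Suppose that its endpoints lie in $\Nk(Z,M)$, where we may assume $M>2qB+1$.

Take a maximal subpath whose vertices lie outside $\Nk(Z,M)$. Let it have $n$ edges and endpoints $u,v$, and let $w$ be any of its vertices. Cut it into blocks, where the block starting at $x$ has $\lceil2qB\kappa(x)\rceil$ edges, except that the last may be shorter. By \eqref{contract}, each complete block moves $\rho$ by at most $1/(2q)$ times its number of edges. The last block moves $\rho$ by at most $B\kappa(\|w\|+n)$. The vertices $u,v$ are adjacent to $\Nk(Z,M)$, so \eqref{proj} gives
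\[
d(u,v)\le\frac n{2q}+C\kappa(\|w\|+n).
\]
Hence $n\le C\kappa(\|w\|+n)$, and so $n\le C'\kappa(w)$ by \eqref{absorb}. As $d(w,Z)\le n+d(u,Z)$, the vertices of $p$ lie in $\Nk(Z,M')$, where $M'$ depends only on $q$ and $M$.

\emph{Step 5: the fixed point.} Word geodesics from $1$ to $z_n$ subconverge to a geodesic ray $\gamma$, and by Step 4 its vertices lie in some $\Nk(Z,M')$. For each $n$, the ray has a vertex $x_n$ with $\|x_n\|=t_n$. As in \eqref{radial}, $d(x_n,z_n)\le2M'\kappa(t_n)$. So each of $Z$ and $\gamma$ lies in a $\kappa$-neighborhood of the other. By Step 4 again, $\gamma$ is $\kappa$-Morse.

Finally, let $h\in H$. Then $d(hz_n,z_n)\le\ell_n=o(t_n)$ once $2^n\ge|h|$. So $h\gamma$ and $\gamma$ define the same point of $\pk G$.
\end{proof}

\begin{cor}\label{nilpotent}
Every infinite, finitely generated, virtually nilpotent group $H$ embeds in a finitely presented group $G$ so that $H$ fixes a point of $\pk G$ whenever $\liminf\kappa(t)/\sqrt t>0$. Each $h\in H$ has word length $O(\log^2(2+|h|))$ in $G$.
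\end{cor}

\begin{proof}
The group $H$ has polynomial growth and solvable word problem. So $\ell_j=2j+4$ and $t_j=j^2+3j$ satisfy \eqref{lengths} for $\kappa_0(t)=\sqrt{1+t}$. Apply Proposition \ref{horoball} and then Corollary \ref{transfer}. A $\kappa_0$-Morse ray is $\kappa$-Morse for every $\kappa$ as in the statement, since $\kappa_0\le C\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
(a) Suppose that $g$ fixes $\xi\in\pk X$. Under the first hypothesis, $\langle g\rangle$ does not have $\kappa$-slow growth, by \eqref{root}. Under the second, the bound $d(o,g^no)\le n^{o(1)}$ fails. In both cases the stabilizer of $\xi$ satisfies Theorem \ref{dichotomy}(1). So $g$ is Morse and $\xi\in\{g^+,g^-\}$. Conversely, a Morse element fixes its two poles.

(b) Apply Corollary \ref{nilpotent} to $H=\langle g\rangle\cong\bbZ$. The word length of $g^n$ in $G$ is $O(\log^2n)$, so $g$ is not Morse.
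\end{proof}

\subsection{Proof of Theorem \ref{class}}

\begin{proof}
The condition is necessary by Theorem \ref{dichotomy}. For the converse, take $G=H\times\bbZ$ if $H$ is finite, and $G=H$ if $H$ is finite-by-$\bbZ$.

Now let $H$ be infinite and satisfy \eqref{slow} with constant $c$. By \eqref{root}, $\kappa$ is unbounded. Define
\[
r_0=0,\qquad l_j=2\lceil\kappa(r_j)/c\rceil,\qquad r_{j+1}=r_j+l_j.
\]
Then $r_{j+1}/r_j\to1$. So $\kappa(r_{j+1})/\kappa(r_j)\to1$ and $l_{j+1}/l_j\to1$. For large $j$,
\[
I_\kappa(r_{j+1})-I_\kappa(r_j)\ge l_j/\kappa(r_{j+1})\ge1/c.
\]
Hence $e^{cI_\kappa(r_j)}\ge2^j$ for large $j$, and \eqref{slow} gives $\log\beta_H(2^j)\le Cl_j$. Choose $j_0$ such that $l_{j+1}\le\frac32l_j$ for $j\ge j_0$, and put $\ell_j=l_{\max\{j,j_0\}}$. Then $t_j\ge r_j$, so \eqref{lengths} holds and Proposition \ref{horoball} applies. If $H$ is virtually nilpotent, use \eqref{root} and Corollary \ref{nilpotent} instead.
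\end{proof}

\subsection{Proof of Corollary \ref{allk}}

\begin{proof}
Finite-by-cyclic groups satisfy both growth bounds, so we only have to interpret \eqref{slow}. Put $n=e^{cI_\kappa(t)}$.

(1) Here $\log n$ is comparable to $t^{1-a}$, so $\kappa(t)$ is comparable to $(\log n)^{a/(1-a)}$. For $a=\frac12$ the condition is polynomial growth, which is equivalent to being virtually nilpotent by Gromov's theorem \cite{Gromov}.

(2) Sublinearity gives $I_\kappa(t)/\log t\to\infty$. So $t=n^{o(1)}$, and \eqref{slow} implies $\log\beta_H(n)\le n^{o(1)}$.

Conversely, assume this bound. For each fixed $b$ we have $\log\beta_H(t^b)\le\sqrt t$ when $t$ is large. So there is a non-decreasing function $b(t)\ge1$, tending to infinity, such that $\log\beta_H(t^{b(t)})\le\sqrt t$ for large $t$. The function $\max\{1,\sqrt t,t/b(t)\}$ is $o(t)$, so its least concave majorant $\kappa$ is a sublinear function. For $t\ge1$ we have $I_\kappa(t)\le1+b(t)\log t$. Hence \eqref{slow} holds with $c=\frac12$.

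By (2), every finitely generated subgroup of a point stabilizer has subexponential growth and is therefore amenable. So the stabilizer is amenable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} G. Arzhantseva, C. Cashen, D. Gruber and D. Hume, \emph{Negative curvature in graphical small cancellation groups}, Groups Geom. Dyn. 13 (2019).

\bibitem{CM} C. Cashen and J. Mackay, \emph{A metrizable topology on the contracting boundary of a group}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{CS} R. Charney and H. Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. 8 (2015).

\bibitem{Cordes} M. Cordes, \emph{Morse boundaries of proper geodesic metric spaces}, Groups Geom. Dyn. 11 (2017).

\bibitem{DMS} C. Dru\c tu, S. Mozes and M. Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{GQV} J. Garcia, Y. Qing and E. Vest, \emph{Topological and dynamic properties of the sublinearly Morse boundary and the quasi-redirecting boundary}, arXiv:2408.10105.

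\bibitem{Gri} R. Grigorchuk, \emph{On the reduction of GAP Conjecture to certain classes of groups and around}, arXiv:2611.16279.

\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).

\bibitem{GM} D. Groves and J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem{Higman} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. Ser. A 262 (1961), 455--475.

\bibitem{Liu} Q. Liu, \emph{Dynamics on the Morse boundary}, arXiv:1905.01404.

\bibitem{Murray} D. Murray, \emph{Topology and dynamics of the contracting boundary of cocompact CAT(0) spaces}, Pacific J. Math. 299 (2019).

\bibitem{O1} A. Yu. Olshanskii, \emph{On subgroup distortion in finitely presented groups}, Sb. Math. 188 (1997), 1617--1664.

\bibitem{O2} A. Yu. Olshanskii, \emph{Distortion functions for subgroups}, in Geometric Group Theory Down Under, de Gruyter, 1999.

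\bibitem{QR} Y. Qing and K. Rafi, \emph{Sublinearly Morse boundary I: CAT(0) spaces}, Adv. Math. 404 (2022).

\bibitem{QRT} Y. Qing, K. Rafi and G. Tiozzo, \emph{Sublinearly Morse boundary II: Proper geodesic spaces}, Geom. Topol. 28 (2024); arXiv:2011.03481.

\bibitem{QZ} Y. Qing and A. Zalloum, \emph{Geometry and dynamics on sublinearly Morse boundaries of CAT(0) groups}, Pacific J. Math. 333 (2024), 155--179.

\bibitem{Wagner} F. Wagner, \emph{Malnormal subgroups of finitely presented groups}, arXiv:2404.00841.

\end{thebibliography}

\end{document}
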